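\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\RP}{\mathcal{R}_{\rm P}}
\newcommand{\RBL}{\mathcal{R}_{\rm BL}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A sharp remainder in the infinitesimal Pr\'ekopa--Leindler inequality and dimensional concavity beyond even log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

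\begin{document}
\maketitle

\begin{abstract}
Armeniakos and Ulivelli coupled the weighted boundary Poincar\'e inequality and the Brascamp--Lieb variance inequality in an inequality of Cauchy--Schwarz type. We show that, under the same hypotheses, an explicit term can be subtracted from each of its two factors, with optimal constants, and we determine its equality cases. We then extend the dimensional Brunn--Minkowski inequality, with the optimal exponent $1/n$, in two directions. Up to an explicit translation, it holds for all log-concave measures and all convex bodies, without any symmetry. For origin-symmetric bodies, it holds for all even convex measures in the sense of Borell. The proofs rely on the recent logarithmic Brunn--Minkowski inequalities of OpenAI and of Liu, Sun, and Xiong.
\end{abstract}

\section{Introduction}

The Pr\'ekopa--Leindler inequality states that if $t\in(0,1)$ and three non-negative measurable functions on $\R^n$ satisfy $F_t((1-t)x+ty)\geq F_0(x)^{1-t}F_1(y)^t$ for all $x,y$, then
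\begin{equation}\label{eq:PL}
\int F_t\di x\geq\Big(\int F_0\di x\Big)^{1-t}\Big(\int F_1\di x\Big)^t .
\end{equation}
We are interested in its infinitesimal forms and in the concavity properties of measures that lie behind them. Throughout, $n\geq2$.

Let $K\subset\R^n$ be a \emph{smooth} convex body, meaning that $\partial K$ is of class $C^2$ with positive definite second fundamental form ${\rm II}$. Let $u\in C^2(\R^n)$ have positive definite Hessian, and set $\di\mu=e^{-u}\di x$. On $\partial K$, the symbol $\di\mu$ stands for $e^{-u}\di\haus^{n-1}$, $\nu_K$ is the outer unit normal, and ${\rm H}_\mu=\mathrm{tr}({\rm II})-\langle\nabla u,\nu_K\rangle$. For a Lipschitz function $\rho$ on $\partial K$ and a locally Lipschitz function $\varphi$ on $\R^n$, put
\begin{align*}
\langle\rho,\rho\rangle_{\rm P}&=\int_{\partial K}\langle{\rm II}^{-1}\nabla_{\partial K}\rho,\nabla_{\partial K}\rho\rangle\di\mu-\int_{\partial K}{\rm H}_\mu\rho^2\di\mu+\frac1{\mu(K)}\Big(\int_{\partial K}\rho\di\mu\Big)^2,\\
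\langle\varphi,\varphi\rangle_{\rm BL}&=\int_K\langle(\nabla^2u)^{-1}\nabla\varphi,\nabla\varphi\rangle\di\mu-\int_K\varphi^2\di\mu+\frac1{\mu(K)}\Big(\int_K\varphi\di\mu\Big)^2,\\
\langle\rho,\varphi\rangle_{\rm I}&=\int_{\partial K}\rho\varphi\di\mu-\frac1{\mu(K)}\Big(\int_{\partial K}\rho\di\mu\Big)\Big(\int_K\varphi\di\mu\Big).
\end{align*}
The first form is non-negative by the boundary Poincar\'e inequality of Colesanti \cite{Col} and Kolesnikov and Milman \cite{KM}, and the second by the variance inequality of Brascamp and Lieb \cite{BL}. The main theorem of Armeniakos and Ulivelli \cite[Theorem 1.1]{AU}, which they derive from \eqref{eq:PL}, links the two:
\begin{equation}\label{eq:AU}
\langle\rho,\varphi\rangle_{\rm I}^2\leq\langle\rho,\rho\rangle_{\rm P}\,\langle\varphi,\varphi\rangle_{\rm BL}.
\end{equation}

They apply \eqref{eq:AU} to the dimensional Brunn--Minkowski conjecture, which goes back to Gardner and Zvavitch \cite{GZ}. It predicts that
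\begin{equation}\label{eq:dimBM}
\mu((1-t)K+tL)^{\frac1n}\geq(1-t)\mu(K)^{\frac1n}+t\mu(L)^{\frac1n}
\end{equation}
for even log-concave measures and origin-symmetric convex bodies. The Gaussian and rotationally invariant cases were proved in \cite{EM} and \cite{CR}. Smaller exponents were obtained under Hessian pinching in \cite{KL,AU,AKU}, and for general measures in a line of work described in \cite{Yang}. In September 2026, a preprint of OpenAI \cite{OAI} proved the logarithmic Brunn--Minkowski conjecture of B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ}. By results of Saroglou \cite{Sar} and of Livshyts, Marsiglietti, Nayar, and Zvavitch \cite{LMNZ}, this settles \eqref{eq:dimBM} in the even log-concave case. Liu, Sun, and Xiong \cite{LSX} then extended the logarithmic inequality for the volume to bodies with centroid at the origin.

These two preprints provide the one deep result that we use without proof. It is stated below as Theorem \ref{thm:LSX}.

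\paragraph{A sharp remainder in the multiplicative form.}
Let $b$ be the barycenter of $\mu|_K$ and $\overline u$ the mean of $u$ with respect to $\mu|_K$. We introduce the weights
\[
h(x)=\langle x-b,\nu_K(x)\rangle\quad\text{on }\partial K,\qquad
w(x)=1+\overline u-u(x)+\langle\nabla u(x),x-b\rangle\quad\text{on }K.
\]
Clearly $h>0$, and $w\geq1+\overline u-u(b)\geq1$ by convexity. Set
\[
\RP(\rho)=\min_{v\in\R^n}\int_{\partial K}\frac{(\rho-\langle v,\nu_K\rangle)^2}{h}\di\mu,\qquad
\RBL(\varphi)=\min_{v\in\R^n,\,c\in\R}\int_K\frac{(\varphi-\langle v,\nabla u\rangle-c)^2}{w}\di\mu .
\]
Our first theorem has exactly the hypotheses of \eqref{eq:AU}.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a smooth convex body and let $u\in C^2(\R^n)$ have positive definite Hessian. For every Lipschitz $\rho:\partial K\to\R$ and every locally Lipschitz $\varphi:\R^n\to\R$,
\begin{equation}\label{eq:main}
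\langle\rho,\varphi\rangle_{\rm I}^2\leq\Big(\langle\rho,\rho\rangle_{\rm P}-\RP(\rho)\Big)\Big(\langle\varphi,\varphi\rangle_{\rm BL}-\RBL(\varphi)\Big),
\end{equation}
and both factors on the right are non-negative. In every dimension, the statement becomes false if either $\RP$ or $\RBL$ is multiplied by a constant larger than $1$.
\end{theorem}

This follows from a stronger additive inequality, Theorem \ref{thm:mean}, in which the same vector $v$ appears in both remainders. That inequality also yields all the equality cases of \eqref{eq:AU}, a question left open in \cite{AU}, and an $L^1$ stability estimate with constant $n+1$. For even data, $\langle\rho,\rho\rangle_{\rm P}\geq\RP(\rho)$ is the known local form of the weighted logarithmic Brunn--Minkowski inequality (see \cite{HKL,AKU}). Also for even data, Kolesnikov \cite{Kol} has derived a remainder for the Brascamp--Lieb inequality from the local logarithmic inequality. Theorem \ref{thm:main} requires no symmetry and retains the interaction term.

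\paragraph{Dimensional concavity without symmetry.}
Nayar and Tkocz \cite{NT} showed that \eqref{eq:dimBM} fails for non-symmetric bodies, even if $\mu$ is Gaussian and both bodies contain the origin. We prove that a translation is the only obstruction. Denote by $b_K$ the barycenter of $\mu|_K$.

\begin{theorem}\label{thm:nonsym}
Let $\di\mu=e^{-u}\di x$, where $u:\R^n\to\R\cup\{\infty\}$ is convex and lower semi-continuous. Let $K,L$ be convex bodies of positive measure and $t\in[0,1]$. Then
\begin{equation}\label{eq:nonsym}
\mu\big((1-t)K+tL+(\lambda-t)(b_L-b_K)\big)^{\frac1n}\geq(1-t)\mu(K)^{\frac1n}+t\mu(L)^{\frac1n},
\end{equation}
where $\lambda=t\mu(L)^{1/n}\big/\big((1-t)\mu(K)^{1/n}+t\mu(L)^{1/n}\big)$.\\
In particular, \eqref{eq:dimBM} holds whenever $b_K=b_L$. Moreover, if $\mu$ is finite, its concentration function $Q_\mu(K)=\sup_{x\in\R^n}\mu(K+x)$ satisfies, for all convex bodies $K,L$,
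\begin{equation}\label{eq:Q}
Q_\mu((1-t)K+tL)^{\frac1n}\geq(1-t)Q_\mu(K)^{\frac1n}+tQ_\mu(L)^{\frac1n}.
\end{equation}
\end{theorem}

For the Gaussian measure, the case $b_K=b_L$ and an inequality with barycenter corrections are due to Han and Zhu; see the accounts in \cite{AKU,Amm}, the second of which contains further Gaussian extensions.

\paragraph{Dimensional concavity without log-concavity.}
The largest class in Borell's hierarchy \cite{Bor} is that of \emph{convex} measures, defined by $\mu((1-t)A+tB)\geq\min\{\mu(A),\mu(B)\}$. Its absolutely continuous members have densities $V^{-n}$ with $V$ positive and convex. They may have heavy tails or infinite mass. In the symmetric setting, \eqref{eq:dimBM} holds on this whole class.

\begin{theorem}\label{thm:convex}
Let $\di\mu=V^{-n}\di x$, where $V:\R^n\to(0,\infty]$ is even, convex, and lower semi-continuous. Then \eqref{eq:dimBM} holds for all origin-symmetric convex bodies $K,L$ and all $t\in[0,1]$.
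\end{theorem}

The log-concave case corresponds to $V=e^{u/n}$. Beyond it, the closest earlier results are those of Cordero-Erausquin and Rotem \cite{CR}, for a class of rotationally invariant measures containing the Cauchy distributions, and of Armeniakos, Kolesnikov, and Ulivelli \cite{AKU}, who obtain a smaller exponent for certain functions of a pinched norm. We also prove $L_p$ versions of Theorems \ref{thm:nonsym} and \ref{thm:convex}. In both theorems the exponent $1/n$ is optimal, as small concentric balls show.

The natural common generalization would be \eqref{eq:Q} for every finite convex measure. We have neither a proof nor a counterexample for it.

\paragraph{Structure of the paper.}
Section 2 transfers the logarithmic inequality to epigraphs and differentiates it, which gives \eqref{eq:main}. Section 3 treats the optimality of the constants, the equality cases, and stability. Theorem \ref{thm:nonsym} is proved in Section 4 and Theorem \ref{thm:convex} in Section 5.

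\section{A concavity principle along logarithmic Wulff shapes}

We first fix notation, referring to \cite{Sch} for background. Let $\K^n_o$ be the family of convex bodies in $\R^n$ with the origin in their interior, and let $h_A$ be the support function of a set $A$. The Wulff shape of a positive $f\in C(\sph^{n-1})$ is $[f]=\{x:\langle x,\theta\rangle\leq f(\theta)\text{ for all }\theta\in\sph^{n-1}\}$. For $K,L\in\K^n_o$ and $p>0$ we write
\[
(1-t)\cdot K+_pt\cdot L=\big[((1-t)h_K^p+th_L^p)^{1/p}\big],\qquad
(1-t)\cdot K+_0t\cdot L=\big[h_K^{1-t}h_L^t\big].
\]
The last set is contained in $(1-t)K+tL$. We shall use polar coordinates with respect to a body $M\in\K^n_o$:
\begin{equation}\label{eq:polar}
\int_{\R^n}F\di x=\int_{\partial M}\int_0^\infty F(ry)\,r^{n-1}\di r\;\langle y,\nu_M(y)\rangle\di\haus^{n-1}(y).
\end{equation}

For $A\in\K_o^N$, define
\[
\Psi(A)=\min_{\xi\in\R^N}\int_Ae^{-\langle\xi,X\rangle}\di X .
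\]
By convexity in $\xi$, the minimum is attained precisely when $e^{-\langle\xi,X\rangle}\di X$, restricted to $A$, has its barycenter at the origin.

\begin{theorem}[Liu, Sun, and Xiong \cite{LSX}]\label{thm:LSX}
For $N\geq2$, $A_0,A_1\in\K_o^N$, and $t\in[0,1]$,
\[
\Psi\big((1-t)\cdot A_0+_0t\cdot A_1\big)\geq\Psi(A_0)^{1-t}\,\Psi(A_1)^t .
\]
\end{theorem}

In \cite{LSX} this appears as the concavity of $a\mapsto\log\Psi([e^a])$ on $C(\sph^{N-1})$. It is also the limit $p\to0$ of Theorem 1.4 there. On origin-symmetric bodies $\Psi$ is the volume, and the statement is the theorem of \cite{OAI}.

\medskip

By an \emph{epigraph} we shall mean a set $E=\{(x,z)\in K\times\R:z\geq u(x)\}$, where $K$ is a convex body, $u:K\to\R\cup\{\infty\}$ is convex and lower semi-continuous, and
\[
m(E):=\int_Ee^{-z}\di x\di z=\int_Ke^{-u}\di x>0.
\]
Barycenters in $\R^{n+1}$ are taken with respect to $e^{-z}\di x\di z$. The barycenter of $E$ is the interior point $(b,\overline u+1)$, with $b$ and $\overline u$ as in the introduction. The function $h_E$ is finite on $\Theta=\R^n\times(-\infty,0]$.

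\begin{lemma}\label{lem:epi}
Let $E_0,E_1$ be epigraphs with barycenters $a_0,a_1$. For $t\in(0,1)$, write $a_t=(b_t,z_t)=(1-t)a_0+ta_1$, and let $E_t$ be the set of all $X\in(1-t)E_0+tE_1$ such that
\begin{equation}\label{eq:constraint}
\langle X-a_t,\theta\rangle\leq h_{E_0-a_0}(\theta)^{1-t}\,h_{E_1-a_1}(\theta)^t\quad\text{for every }\theta\in\Theta .
\end{equation}
Then, for every $\xi\in\R^n$,
\[
\int_{E_t}e^{-z-\langle\xi,x-b_t\rangle}\di x\di z\geq m(E_0)^{1-t}m(E_1)^t .
\]
\end{lemma}

\begin{proof}
For large integers $R$ and $i=0,1$, the set $E_i^R=E_i\cap\{z\leq R\}$ is a convex body, and its barycenter $a_i^R=(b_i^R,z_i^R)$ tends to $a_i$. The minimum defining $\Psi(E_i^R-a_i^R)$ is attained at the vector $(0,1)\in\R^n\times\R$, and therefore equals $e^{z_i^R}m(E_i^R)$. Put $a_t^R=(b_t^R,z_t^R)=(1-t)a_0^R+ta_1^R$ and
\[
E_t^R=a_t^R+\big((1-t)\cdot(E_0^R-a_0^R)+_0t\cdot(E_1^R-a_1^R)\big).
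\]
We apply Theorem \ref{thm:LSX}, and bound $\Psi(E_t^R-a_t^R)$ from above by testing with the vector $(\xi,1)$. The factors $e^{z_t^R}$ cancel, leaving
\[
\int_{E_t^R}e^{-z-\langle\xi,x-b_t^R\rangle}\di x\di z\geq m(E_0^R)^{1-t}m(E_1^R)^t .
\]
All the sets $E_t^R$ lie in $(1-t)E_0+tE_1$, on which $x$ is bounded and $e^{-z}$ is integrable. Since $h_{E_i^R}\leq h_{E_i}$ and $a_i^R\to a_i$, a point belonging to infinitely many $E_t^R$ satisfies \eqref{eq:constraint}. The reverse Fatou lemma now gives the claim.
\end{proof}

We differentiate this principle along a simultaneous perturbation of the body and the potential, as is done with \eqref{eq:PL} in \cite{AU}. The remainder comes from the gap between the arithmetic and the geometric mean. Write
\[
\D(\rho,\varphi)=\langle\rho,\rho\rangle_{\rm P}+\langle\varphi,\varphi\rangle_{\rm BL}-2\langle\rho,\varphi\rangle_{\rm I}.
\]

\begin{theorem}\label{thm:mean}
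Under the assumptions of Theorem \ref{thm:main},
\begin{equation}\label{eq:mean}
\D(\rho,\varphi)\geq\min_{v\in\R^n,\,c\in\R}\left\{\int_{\partial K}\frac{(\rho-\langle v,\nu_K\rangle)^2}{h}\di\mu+\int_K\frac{(\varphi-\langle v,\nabla u\rangle-c)^2}{w}\di\mu\right\}.
\end{equation}
\end{theorem}

\begin{proof}
The right-hand side is the squared distance from a fixed subspace in a weighted $L^2$ space. Hence both sides are continuous on $H^1(\partial K)\times H^1(K)$. As $\nu_K$ is a $C^1$ diffeomorphism onto the sphere, we may assume that $\rho=f\circ\nu_K$ with $f\in C^2(\sph^{n-1})$, and that $\varphi\in C^2(\R^n)$.

\smallskip\noindent\emph{Step 1: the perturbation.}
For small $|s|$, the function $h_K+sf$ is the support function of a smooth convex body $K_s$, and $u-s\varphi$ is convex on a fixed ball containing all these bodies. Let $E(s)$ be the epigraph of $u-s\varphi$ over $K_s$, with mass $m(s)=\int_{K_s}e^{s\varphi}\di\mu$ and barycenter $a(s)$. We use the standard variation formulas (see \cite{KM} or \cite[Section 2]{AU}): for continuous $g$,
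\begin{align*}
\int_{K_s}g\di\mu&=\int_Kg\di\mu+s\int_{\partial K}g\rho\di\mu+o(s),\\
\mu(K_s)&=\mu(K)+s\int_{\partial K}\rho\di\mu+\frac{s^2}2\int_{\partial K}\big({\rm H}_\mu\rho^2-\langle{\rm II}^{-1}\nabla_{\partial K}\rho,\nabla_{\partial K}\rho\rangle\big)\di\mu+o(s^2).
\end{align*}
By the first formula, $a(s)$ is differentiable at $0$. We define $v$ and $c$ by $a'(0)=(v,-c)$. Expanding the exponential gives
\[
m(s)=\mu(K_s)+s\int_K\varphi\di\mu+s^2\int_{\partial K}\rho\varphi\di\mu+\frac{s^2}2\int_K\varphi^2\di\mu+o(s^2).
\]
With $q=\langle(\nabla^2u)^{-1}\nabla\varphi,\nabla\varphi\rangle$, it follows that
\begin{equation}\label{eq:lower}
\sqrt{m(s)m(-s)}=\mu(K)+\frac{s^2}2\Big(\int_Kq\di\mu-\D(\rho,\varphi)\Big)+o(s^2).
\end{equation}

\smallskip\noindent\emph{Step 2: support functions.}
We claim that
\begin{equation}\label{eq:support}
h_{E(s)}(\theta)\leq H+sF+\frac{s^2}2G+o(s^2),
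\end{equation}
uniformly over the following two families of directions $\theta\in\Theta$:
\[
\begin{array}{l|ccc}
&H&F&G\\\hline
\theta=(\nu_K(y),0),\quad y\in\partial K&\langle y,\nu_K(y)\rangle&\rho(y)&0\\
\theta=(\nabla u(y),-1),\quad y\in K&\langle y,\nabla u(y)\rangle-u(y)&\varphi(y)&q(y)
\end{array}
\]
For the first family this is the definition of $K_s$. For the second, $h_{E(s)}(\theta)$ is the maximum over $x\in K_s$ of $\langle x,\nabla u(y)\rangle-u(x)+s\varphi(x)$. At $x=y$ this expression equals $H+sF$. By the uniform convexity of $u$ on our ball, it can be larger only if $|x-y|\leq C|s|$. For such $x$, Taylor's formula bounds the excess by
\[
s\langle\nabla\varphi(y),x-y\rangle-\tfrac12\langle\nabla^2u(y)(x-y),x-y\rangle+o(s^2)\leq\tfrac{s^2}2q(y)+o(s^2),
\]
which proves \eqref{eq:support}. Notice that $H-\langle a(0),\theta\rangle$ equals $h(y)$ for the first family and $w(y)$ for the second. Likewise, $F-\langle a'(0),\theta\rangle$ is the value at $y$ of, respectively,
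\[
\rho_0=\rho-\langle v,\nu_K\rangle\qquad\text{and}\qquad\varphi_0=\varphi-\langle v,\nabla u\rangle-c .
\]

\smallskip\noindent\emph{Step 3: the logarithmic midpoint.}
Let $M_s$ be the set that Lemma \ref{lem:epi} associates with $E(s)$, $E(-s)$, and $t=1/2$, and put $\overline a=(a(s)+a(-s))/2$. By \eqref{eq:support}, we have $h_{E(\pm s)-a(\pm s)}(\theta)\leq\alpha\pm\delta$, where
\[
\alpha=H+\frac{s^2}2G-\langle\overline a,\theta\rangle+o(s^2),\qquad
\delta=s\big(F-\langle a'(0),\theta\rangle\big)+o(s).
\]
Since $\sqrt{\alpha^2-\delta^2}\leq\alpha-\delta^2/(2\alpha)$, every $X=(x,z)\in M_s$ satisfies
\begin{equation}\label{eq:gap}
\langle X,\theta\rangle\leq H+\frac{s^2}2\left(G-\frac{(F-\langle a'(0),\theta\rangle)^2}{H-\langle a(0),\theta\rangle}\right)+o(s^2),
\end{equation}
again uniformly. Moreover, $x\in(K_s+K_{-s})/2=K$. Write $x=b+r(y-b)$ with $y\in\partial K$ and $r\geq0$. We apply \eqref{eq:gap} with $\theta=(\nu_K(y),0)$ and with $\theta=(\nabla u(x),-1)$, and find
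\[
r\leq1-\frac{s^2}2\,\frac{\rho_0(y)^2}{h(y)^2}+o(s^2),\qquad
-z\leq-u(x)+\frac{s^2}2\Big(q(x)-\frac{\varphi_0(x)^2}{w(x)}\Big)+o(s^2).
\]
Integrating first in $z$, and then using \eqref{eq:polar} for the body $K-b$, we obtain
\[
\int_{M_s}e^{-z}\di x\di z\leq\mu(K)+\frac{s^2}2\left(\int_Kq\di\mu-\int_{\partial K}\frac{\rho_0^2}h\di\mu-\int_K\frac{\varphi_0^2}w\di\mu\right)+o(s^2).
\]
By Lemma \ref{lem:epi} with $\xi=0$, the left-hand side is at least \eqref{eq:lower}. Comparing the coefficients of $s^2$ proves \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The minimum in \eqref{eq:mean} is at least $\RP(\rho)+\RBL(\varphi)$. Replacing $\rho$ by $\tau\rho$, we get
\[
\tau^2\big(\langle\rho,\rho\rangle_{\rm P}-\RP(\rho)\big)-2\tau\langle\rho,\varphi\rangle_{\rm I}+\big(\langle\varphi,\varphi\rangle_{\rm BL}-\RBL(\varphi)\big)\geq0\quad\text{for all }\tau\in\R.
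\]
Thus both brackets are non-negative and the discriminant is non-positive, which is \eqref{eq:main}. The optimality of the constants is Proposition \ref{prop:sharp} below.
\end{proof}

\section{Optimality, equality cases, and stability}

In this section $K$, $u$, $\rho$, and $\varphi$ are as in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:sharp}
In every dimension, each of the quotients $\langle\rho,\rho\rangle_{\rm P}/\RP(\rho)$ and $\langle\varphi,\varphi\rangle_{\rm BL}/\RBL(\varphi)$ can be arbitrarily close to $1$.
\end{proposition}

\begin{proof}
Let $K$ be the unit ball, $u=\varepsilon|x|^2$, and $\rho\equiv1$. As $\varepsilon\to0$, both $\langle\rho,\rho\rangle_{\rm P}$ and $\RP(\rho)$ tend to $\haus^{n-1}(\sph^{n-1})$.

For the second quotient, we first compute on $K=\R^n$ with $u=|x|^k$, $k>2$, writing $\E$ for the mean with respect to $\mu$. Then $u$ has a Gamma distribution with mean and variance $n/k$, and
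\[
\langle(\nabla^2u)^{-1}\nabla u,\nabla u\rangle=\frac k{k-1}u,\qquad w=(k-1)u+1+\frac nk .
\]
Choose $\varphi=w$. By parity, the minimum defining $\RBL(\varphi)$ is attained at $v=0$, so that
\[
\frac{\langle\varphi,\varphi\rangle_{\rm BL}}{\mu(\R^n)}=n-\frac nk,\qquad
\frac{\RBL(\varphi)}{\mu(\R^n)}=\min_{c\in\R}\E\frac{(w-c)^2}w=n+1-\frac1{\E\,w^{-1}} .
\]
As $k\to\infty$, the normalized measure converges in total variation to the uniform distribution on the open unit ball, where $w\to1$. Since $w\geq1$, both quantities tend to $n$. To obtain admissible data, keep $k$ and $\varphi$ fixed, replace $u$ by $u+\varepsilon|x|^2$, and let $K$ be the centered ball of radius $R$. By dominated convergence, the values above are recovered as $\varepsilon\to0$ and then $R\to\infty$.
\end{proof}

\begin{corollary}\label{cor:equality}
Equality holds in \eqref{eq:AU} if and only if there are $v\in\R^n$ and $\alpha,\gamma,c\in\R$ such that $\rho=\alpha\langle v,\nu_K\rangle$ on $\partial K$ and $\varphi=\gamma\langle v,\nabla u\rangle+c$ on $K$.
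\end{corollary}

\begin{proof}
Equality in \eqref{eq:AU} means that $\D(\tau_1\rho,\tau_2\varphi)=0$ for some $(\tau_1,\tau_2)\neq(0,0)$. By \eqref{eq:mean}, there are then $v,c$ with $\tau_1\rho=\langle v,\nu_K\rangle$ and $\tau_2\varphi=\langle v,\nabla u\rangle+c$. If $\tau_1\tau_2\neq0$, we are done. If $\tau_1=0$, then $v=0$ and $\varphi$ is constant. If $\tau_2=0$, then $(\nabla^2u)v=0$, so $v=0$ and $\rho\equiv0$.

These last two cases are the trivial ones: the other function is then arbitrary, and both sides of \eqref{eq:AU} vanish. Accordingly, the statement is to be read for $\rho\not\equiv0$ and $\varphi$ non-constant on $K$.

Conversely, let $\rho=\langle v,\nu_K\rangle$ and $\varphi=\langle v,\nabla u\rangle$. Differentiating $\mu(K+sv)$ twice and using the divergence theorem, one finds that all three forms equal
\[
\int_K\big(\langle(\nabla^2u)v,v\rangle-\varphi^2\big)\di\mu+\frac1{\mu(K)}\Big(\int_K\varphi\di\mu\Big)^2 .
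\]
Equality in \eqref{eq:AU} is preserved by scalar multiples and by adding constants to $\varphi$.
\end{proof}

In summary, the complete list of equality cases of \eqref{eq:AU} consists of the pairs with $\rho\equiv0$, the pairs with $\varphi$ constant on $K$, and the pairs generated by a common translation as in Corollary \ref{cor:equality}. The dilation pairs listed in \cite[Proposition 2.8]{AU} (version of February 2026) are not, in general, equality cases. For the unit ball and $u=\varepsilon|x|^2$, such a pair is $\rho\equiv1$, $\varphi=\varepsilon|x|^2$. The left-hand side of \eqref{eq:AU} is then $O(\varepsilon^2)$, while the right-hand side is of exact order $\varepsilon$.

\begin{corollary}\label{cor:stability}
There exist $v\in\R^n$ and $c\in\R$ such that
\[
\left(\int_{\partial K}|\rho-\langle v,\nu_K\rangle|\di\mu+\int_K|\varphi-\langle v,\nabla u\rangle-c|\di\mu\right)^2\leq(n+1)\,\mu(K)\,\D(\rho,\varphi).
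\]
Moreover, if $\int_K\nabla u\di\mu=0$, then $\big(\int_{\partial K}\rho\di\mu\big)^2\leq n\,\mu(K)\langle\rho,\rho\rangle_{\rm P}$.
\end{corollary}

\begin{proof}
The divergence theorem gives $\int_{\partial K}h\di\mu+\int_Kw\di\mu=(n+1)\mu(K)$. The first claim thus follows from \eqref{eq:mean} and the Cauchy--Schwarz inequality. Since $w\geq1$, we also have $\int_{\partial K}h\di\mu\leq n\mu(K)$. If $\int_{\partial K}\nu_K\di\mu=-\int_K\nabla u\di\mu$ vanishes, subtracting $\langle v,\nu_K\rangle$ does not change the integral of $\rho$. Hence $(\int_{\partial K}\rho\di\mu)^2\leq n\mu(K)\RP(\rho)\leq n\mu(K)\langle\rho,\rho\rangle_{\rm P}$.
\end{proof}

For the Brascamp--Lieb inequality alone, a uniform $L^1$ stability estimate was obtained by Machado and Ramos \cite{MR}. In the notation of \cite{AU}, the second claim says that $p(\mu,K)\geq1/n$ whenever $K$ has maximal measure among its translates. We now prove the corresponding global statement.

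\section{Concavity powers without symmetry}

The following result contains Theorem \ref{thm:nonsym}. Here and in Section 5, a mean of order $0$ is understood as the geometric mean. The change of weights from $t$ to $\lambda$ is the device of \cite{LMNZ}. There it is combined with the radial monotonicity of an even density. That monotonicity is not available here, and the linear tilt $\xi$ of Lemma \ref{lem:epi} takes its place.

\begin{theorem}\label{thm:nonsym_p}
Let $\mu,K,L$ be as in Theorem \ref{thm:nonsym}, and let $p\geq0$ and $t\in(0,1)$. Set
\[
S=(1-t)\mu(K)^{\frac pn}+t\mu(L)^{\frac pn},\qquad\lambda=\frac{t\mu(L)^{p/n}}S,\qquad b_\lambda=(1-\lambda)b_K+\lambda b_L .
\]
Then
\[
\mu\Big(b_\lambda+\big((1-t)\cdot(K-b_K)+_pt\cdot(L-b_L)\big)\Big)\geq\Big((1-t)\mu(K)^{\frac pn}+t\mu(L)^{\frac pn}\Big)^{\frac np}.
\]
\end{theorem}

\begin{proof}
Let $C=(1-\lambda)\cdot(K-b_K)+_0\lambda\cdot(L-b_L)$ and $U(x)=u(b_\lambda+x)$. Apply Lemma \ref{lem:epi}, with parameter $\lambda$, to the epigraphs of $u$ over $K$ and over $L$. If $(x,z)\in E_\lambda$, then $z\geq u(x)$ by convexity. The horizontal directions in \eqref{eq:constraint} show that $x-b_\lambda\in C$. Therefore
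\begin{equation}\label{eq:tilted}
Z(\xi):=\int_Ce^{-U(x)-\langle\xi,x\rangle}\di x\geq\mu(K)^{1-\lambda}\mu(L)^\lambda\quad\text{for every }\xi\in\R^n .
\end{equation}
If $p=0$, then $\lambda=t$, and the choice $\xi=0$ ends the proof.

Let $p>0$. The points $b_K$ and $b_L$ are interior to $K$ and $L$, respectively, and both are interior to $\{u<\infty\}$. Hence the origin is interior to $C\cap\{U<\infty\}$. It follows that $Z$ is coercive, and so attains its minimum at some $\xi$. Let $X$ be a random vector in $C$ with density $e^{-U(x)-\langle\xi,x\rangle}/Z(\xi)$. Then $\E X=0$. Also, $U(X)$ is integrable, because $U$ is bounded from below on $C$. For $r\in(0,1]$, convexity and Jensen's inequality give
\[
\E\,U(rX)\leq r\,\E\,U(X)+(1-r)U(0)\leq\E\,U(X).
\]
A second application of Jensen's inequality yields
\begin{equation}\label{eq:contract}
\mu(b_\lambda+rC)=r^n\int_Ce^{-U(rx)}\di x\geq r^nZ(\xi)\,\E\,e^{U(X)-U(rX)+\langle\xi,X\rangle}\geq r^nZ(\xi).
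\end{equation}
We now define $r$ by
\[
r^p=\Big(\frac{1-t}{1-\lambda}\Big)^{1-\lambda}\Big(\frac t\lambda\Big)^\lambda=\frac S{\big(\mu(K)^{1-\lambda}\mu(L)^\lambda\big)^{p/n}} .
\]
By the arithmetic-geometric mean inequality, $(1-t)\alpha^p+t\gamma^p\geq(r\alpha^{1-\lambda}\gamma^\lambda)^p$ for all $\alpha,\gamma>0$. This shows both that $r\leq1$ and that $rC\subset(1-t)\cdot(K-b_K)+_pt\cdot(L-b_L)$. Finally, \eqref{eq:tilted} and \eqref{eq:contract} give $\mu(b_\lambda+rC)\geq S^{n/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonsym}]
The cases $t=0,1$ are trivial. For $p=1$, the set in Theorem \ref{thm:nonsym_p} is $(1-t)K+tL+(\lambda-t)(b_L-b_K)$, which proves \eqref{eq:nonsym}. Applying \eqref{eq:nonsym} to $K+x$ and $L+y$, and taking the supremum over $x$ and $y$, gives \eqref{eq:Q}.
\end{proof}

\section{Symmetric case and convex measures}

We prove the following $L_p$ statement. Its case $p=1$ is Theorem \ref{thm:convex}.

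\begin{theorem}\label{thm:convex_p}
Let $p\in[0,1]$, $\beta\geq n+1-p$, and $\di\mu=V^{-\beta}\di x$, where $V:\R^n\to(0,\infty]$ is even, convex, and lower semi-continuous. Then, for all origin-symmetric convex bodies $K,L$ and $t\in(0,1)$,
\begin{equation}\label{eq:Lp}
\mu\big((1-t)\cdot K+_pt\cdot L\big)\geq\Big((1-t)\mu(K)^{\frac pn}+t\mu(L)^{\frac pn}\Big)^{\frac np}.
\end{equation}
\end{theorem}

For $\beta<n+1$ we do not know whether $\mu$ satisfies the logarithmic inequality, so the route of \cite{LMNZ} is closed. Instead, we multiply the density by a negative power of the gauge $\|\cdot\|_M$ of the body $M$ at which we differentiate. The new measure does satisfy the logarithmic inequality, and the second variation of that inequality at $M$ implies the $L_p$ second variation inequality for $\mu$.

The first step adapts Saroglou's level set argument \cite{Sar} to the perspective function of $V$.

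\begin{lemma}\label{lem:singular}
Let $p,\beta,V$ be as in Theorem \ref{thm:convex_p}, let $M$ be an origin-symmetric convex body, and set $\di\widetilde\mu=\|x\|_M^{-p}\di\mu$. Then, for all origin-symmetric convex bodies $K,L$ and $t\in(0,1)$,
\[
\widetilde\mu\big((1-t)\cdot K+_0t\cdot L\big)\geq\widetilde\mu(K)^{1-t}\,\widetilde\mu(L)^t .
\]
\end{lemma}

\begin{proof}
Suppose that $p>0$. For $\sigma>0$, let $D_\sigma=\{y:\sigma V(y/\sigma)\leq1\}$. This set is closed, convex, and origin-symmetric. Since $\sigma V(y/\sigma)$ is jointly convex in $(y,\sigma)$,
\begin{equation}\label{eq:persp}
(1-t)D_{\sigma_0}+tD_{\sigma_1}\subset D_{(1-t)\sigma_0+t\sigma_1}.
\end{equation}
We insert the identities
\[
V(x)^{-\beta}=\beta\int_0^{1/V(x)}\sigma^{\beta-1}\di\sigma,\qquad
\|x\|_M^{-p}=p\,\sigma^p\int_{\log\|\sigma x\|_M}^\infty e^{-p\tau}\di\tau
\]
into the definition of $\widetilde\mu$, and substitute $y=\sigma x$. This gives
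\begin{equation}\label{eq:layer}
\widetilde\mu(K)=\beta p\int_0^\infty\!\!\int_\R\vol_n\big(\sigma K\cap D_\sigma\cap e^\tau M\big)\,\sigma^{\beta+p-n-1}e^{-p\tau}\di\tau\di\sigma .
\end{equation}
By the hypothesis on $\beta$, the weight $\sigma^{\beta+p-n-1}e^{-p\tau}$ is log-concave on $(0,\infty)\times\R$.

Take two points $(\sigma_i,\tau_i)$ of this half-plane, with convex combination $(\sigma_t,\tau_t)$, such that
\[
A_0=\sigma_0K\cap D_{\sigma_0}\cap e^{\tau_0}M\qquad\text{and}\qquad A_1=\sigma_1L\cap D_{\sigma_1}\cap e^{\tau_1}M
\]
have positive volume. Put $A=(1-t)\cdot A_0+_0t\cdot A_1$ and $C=(1-t)\cdot K+_0t\cdot L$. Comparing support functions, we see that $A\subset\sigma_0^{1-t}\sigma_1^tC\subset\sigma_tC$ and $A\subset e^{\tau_t}M$. By \eqref{eq:persp}, also $A\subset(1-t)A_0+tA_1\subset D_{\sigma_t}$. The symmetric case of Theorem \ref{thm:LSX} therefore yields
\[
\vol_n\big(\sigma_tC\cap D_{\sigma_t}\cap e^{\tau_t}M\big)\geq\vol_n(A_0)^{1-t}\vol_n(A_1)^t .
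\]
This is trivially true also when one of the volumes on the right vanishes. The lemma follows from \eqref{eq:layer} and \eqref{eq:PL}, applied in the variables $(\sigma,\tau)$. For $p=0$ the proof is the same, with $M$ and $\tau$ omitted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex_p}]
The case $p=0$ is Lemma \ref{lem:singular}, so let $p>0$. We may assume $V\not\equiv\infty$. The functions $\inf_y\{V(y)+k|x-y|\}$ are finite, even, convex, and at least $V(0)>0$, and they increase to $V$ as $k\to\infty$. By dominated convergence, we may thus suppose that the density of $\mu$ is positive and continuous.

Let $g_t=((1-t)h_K^p+th_L^p)^{1/p}$, $K_t=[g_t]$, and $F(t)=\mu(K_t)$. The function $F$ is positive and continuous on $[0,1]$, and we shall prove that $F^{p/n}$ is concave. Fix $t\in(0,1)$, set $M=K_t$, and let $\widetilde\mu$ be the measure of Lemma \ref{lem:singular} for this $M$. With $\zeta=(h_L^p-h_K^p)/g_t^p\in C(\sph^{n-1})$, we have $g_{t+s}=g_t(1+s\zeta)^{1/p}$. Put
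\[
\Delta_s=F(t+s)-F(t),\qquad J=\frac1{2p}\int_{\partial M}\zeta(\nu_M)^2\,\langle y,\nu_M\rangle\di\mu .
\]

\smallskip\noindent\emph{Step 1: comparison of the two measures.}
For $y\in\partial M$, define $r_s(y)>0$ by $r_s(y)y\in\partial K_{t+s}$. That is,
\[
\frac1{r_s(y)}=\max_{\theta\in\sph^{n-1}}\frac{\langle y,\theta\rangle}{g_t(\theta)}\,(1+s\zeta(\theta))^{-1/p}.
\]
For $s=0$ the maximum is $1$. Hence $r_s-1=O(s)$ uniformly on $\partial M$, and $\Delta_s=O(s)$. Every maximizer for $s=0$ is an outer normal of $M$ at $y$. So, for almost every $y$, the only maximizer is $\nu_M(y)$, and
\begin{equation}\label{eq:touch}
g_t(\nu_M(y))=\langle y,\nu_M(y)\rangle .
\end{equation}
For such $y$, any maximizers $\theta_s$ converge to $\nu_M(y)$ as $s\to0$, and
\[
(1+s\zeta(\theta_s))^{1/p}\leq r_s(y)\leq(1+s\zeta(\nu_M(y)))^{1/p}.
\]
Thus $r_s(y)=1+s\zeta(\nu_M(y))/p+o(s)$. By \eqref{eq:polar} and dominated convergence, for $s$ of either sign,
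\begin{equation}\label{eq:compare}
\begin{aligned}
\widetilde\mu(K_{t+s})-\widetilde\mu(M)-\Delta_s
&=\int_{\partial M}\int_1^{r_s(y)}(r^{-p}-1)\,\frac{r^{n-1}}{V(ry)^\beta}\di r\;\langle y,\nu_M\rangle\di\haus^{n-1}\\
&=-Js^2+o(s^2).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: the logarithmic midpoint.}
Since $h_{K_{t\pm s}}\leq g_{t\pm s}$, the body $N_s=\frac12\cdot K_{t+s}+_0\frac12\cdot K_{t-s}$ is contained in $[g_t(1-s^2\zeta^2)^{1/(2p)}]$. If $y$ satisfies \eqref{eq:touch} and $ry\in N_s$, it follows that $r\leq(1-s^2\zeta(\nu_M(y))^2)^{1/(2p)}$. The densities of $\mu$ and $\widetilde\mu$ agree on $\partial M$, so \eqref{eq:polar} gives
\begin{equation}\label{eq:mid}
\widetilde\mu(N_s)\leq\widetilde\mu(M)-Js^2+o(s^2).
\end{equation}
The same constant $J$ appears in \eqref{eq:compare} and \eqref{eq:mid}. With $T=\widetilde\mu(M)-Js^2$, Lemma \ref{lem:singular} applied to $K_{t+s}$ and $K_{t-s}$ therefore gives $(T+\Delta_s)(T+\Delta_{-s})\leq T^2+o(s^2)$. Consequently,
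\begin{equation}\label{eq:second}
\Delta_s+\Delta_{-s}\leq-\frac{\Delta_s\Delta_{-s}}{\widetilde\mu(M)}+o(s^2)\leq\frac{\Delta_s^2+\Delta_{-s}^2}{2\widetilde\mu(M)}+o(s^2).
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
The function $V$ is non-decreasing along rays from the origin, so $\mu(rM)\geq r^n\mu(M)$ for $r\in(0,1]$. As $p<n$,
\[
\widetilde\mu(M)=\mu(M)+p\int_0^1\mu(rM)\,r^{-p-1}\di r\geq\frac n{n-p}F(t).
\]
Let $G=F^{p/n}$. Taylor's formula and \eqref{eq:second} now show that
\begin{align*}
G(t+s)+G(t-s)-2G(t)
&=\frac pnF(t)^{\frac pn-1}\left(\Delta_s+\Delta_{-s}-\frac{n-p}n\cdot\frac{\Delta_s^2+\Delta_{-s}^2}{2F(t)}\right)+o(s^2)\\
&\leq o(s^2).
\end{align*}
This holds at every $t\in(0,1)$. Hence, for $\varepsilon>0$ and $\ell$ affine, $G(t)-\varepsilon t^2-\ell(t)$ has no local minimum in $(0,1)$. Being continuous, $G(t)-\varepsilon t^2$ is then concave on $[0,1]$, and so is $G$. Since $K_0=K$ and $K_1=L$, this proves \eqref{eq:Lp}.
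\end{proof}

For $p=0$, Theorem \ref{thm:convex_p} shows in particular that $s\mapsto\mu(e^sK)$ is log-concave when $\beta\geq n+1$. That is, these heavy-tailed measures have the (B)-property.

We close by showing that the bound on $\beta$ cannot be lowered by more than one. In particular, Theorem \ref{thm:convex} does not extend to all even quasi-concave densities.

\begin{proposition}\label{prop:fail}
If $p\in[0,1]$ and $0<\beta<n-p$, then \eqref{eq:Lp} fails for some even convex $V>0$ and two centered Euclidean balls.
\end{proposition}

\begin{proof}
Let $V=\max\{\varepsilon,|x|-1\}$ with $\varepsilon\in(0,1)$. For $r\geq2$, the centered ball of radius $r$ has measure $c_\varepsilon+\Phi(r)$, where
\[
\Phi(r)=\haus^{n-1}(\sph^{n-1})\int_2^r\frac{\tau^{n-1}}{(\tau-1)^\beta}\di\tau
\]
and $c_\varepsilon\to\infty$ as $\varepsilon\to0$. For two balls of radii $r_0,r_1\geq2$, the right-hand side of \eqref{eq:Lp} is thus $c_\varepsilon+(1-t)\Phi(r_0)+t\Phi(r_1)+o(1)$. If \eqref{eq:Lp} held for all $\varepsilon$, then $\Phi$ would be a concave function of $r^p$ (of $\log r$ if $p=0$). This means that $r^{1-p}\Phi'(r)$ would be non-increasing. But this function tends to infinity when $\beta<n-p$.
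\end{proof}

The range $n-p\leq\beta<n+1-p$ remains open. For $p=1$, this gap concerns only measures that are not convex.

\end{document}
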